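\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\KL{\mathrm{KL}}
\def\calB{\mathcal{B}}
\def\calG{\mathcal{G}}
\def\calH{\mathcal{H}}
\def\calI{\mathcal{I}}
\def\calN{\mathcal{N}}
\def\calR{\mathcal{R}}

\title{Optimal minimax rate of learning interaction kernels\\ from trajectories at every sampling interval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The radial interaction kernel of a stochastic system of $N$ particles is to be learned from $M$ independent trajectories recorded at time intervals $\Delta$. The optimal rate is known for a static surrogate of this problem, while the existing bounds for trajectories assume a coercivity condition and carry a discretization bias. We show that for bounded kernels of finite range and any regularity $\beta>0$, the minimax squared error is of order
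\[
M^{-\frac{2\beta}{2\beta+1}}+(\Delta/M)^{\frac{2\beta}{2\beta+3}} .
\]
The initial distribution is arbitrary and unknown, the rate is attained without particle labels, and the constants are polynomial in $N$, uniformly in $\Delta$. The proof applies detailed balance to a pair of particles that has strayed from the others.

We also prove the coercivity condition conjectured by Lu, Maggioni, Tang and Zhong for stochastic systems and hypothesis functions of finite range. Its constant has the optimal order $1/N$ on the whole function space and is independent of $N$ on every finite-dimensional subspace.
\end{abstract}

\tableofcontents

\section{Introduction}
Consider $N\ge2$ particles in $\R^d$ whose positions $X=(X_1,\dots,X_N)$ solve
\begin{equation}\label{sde}
dX(t)=R_\phi[X(t)]\,dt+dB(t),\qquad X(0)\sim\mu_0,
\end{equation}
where $B$ is a standard Brownian motion in $\R^{Nd}$ and
\[
R_\phi[x]_i=\frac1{N-1}\sum_{j\ne i}K_\phi(x_i-x_j),\qquad K_\phi(z)=\phi(|z|)\frac z{|z|},\qquad K_\phi(0)=0 .
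\]
Any known positive noise level reduces to \eqref{sde} by rescaling space. We wish to estimate the \emph{interaction kernel} $\phi$, supported in a known interval $[0,r_*]$, from $M$ independent trajectories on $[0,T]$. They are recorded at the times $t_l=l\Delta$, $0\le l\le T/\Delta$, where $T/\Delta\ge2$ is an integer. The data are \emph{labeled} if each vector $X(t_l)$ is recorded, and \emph{unlabeled} if only the unordered set of its $N$ positions is recorded. We write $\Delta=0$ for a continuous record.

This problem was studied by Lu, Maggioni and Tang \cite{LMT22}, following \cite{LZTM,LMT21}. Assuming a coercivity condition, they bound the squared error by $(\log M/M)^{2\beta/(2\beta+1)}$ plus a discretization term of order $\Delta$, which does not vanish as $M$ grows. Wang, Seroussi and Lu \cite{WSL} asked for the optimal rate. They found the rate $M^{-2\beta/(2\beta+1)}$, for $\beta\ge1/4$, in the static regression model $Y=R_\phi[X]+\eta$. That model has no time discretization, and its coercivity comes from an assumed conditional independence of the particles.

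This paper answers the question for the dynamical system \eqref{sde} itself.

\subsection{Main results}
Let $\calB^\beta(L)$ be the class of bounded kernels of regularity $\beta$ in Definition \ref{def:class}, and set
\begin{equation}\label{rate}
\|\psi\|_*^2=\int_0^{r_*}\psi(r)^2r^{d-1}dr,\qquad
\varepsilon_{M,\Delta}^2=M^{-\frac{2\beta}{2\beta+1}}+(\Delta/M)^{\frac{2\beta}{2\beta+3}} .
\end{equation}
Theorems \ref{thm:upper} and \ref{thm:lower} show that for every $\beta>0$ and all $M$, $N$ and $\Delta$,
\begin{equation}\label{main}
cN^{-8}\,\varepsilon_{M,\Delta}^2\ \le\ \inf_{\widehat\phi}\sup_{\phi\in\calB^\beta(L)}\E_\phi\|\widehat\phi-\phi\|_*^2\ \le\ CN^{a}\,\varepsilon_{M,\Delta}^2 ,
\end{equation}
where $a$ is an absolute constant. The constant $C$ depends on $\mu_0$ only through a median of the smallest initial distance between two particles. Under a mild condition on $\mu_0$, the norm $\|\cdot\|_*$ is equivalent to the $L^2_\rho$ norm of \cite{LMT22,WSL} (Lemma \ref{lem:rho}). Three conclusions follow.
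\begin{itemize}
\item \emph{There is a phase transition.} For fixed $N$, the static rate is correct exactly when $\Delta\lesssim M^{-2/(2\beta+1)}$. At a fixed sampling interval the optimal rate is $M^{-2\beta/(2\beta+3)}$, and there is no error floor.
\item \emph{Labels do not affect the rate.} The upper bound uses unlabeled data and no knowledge of $\mu_0$. The lower bound holds for labeled data and each known $\mu_0$.
\item \emph{The sample complexity is polynomial in $N$}, even if each trajectory consists of only three unlabeled snapshots.
\end{itemize}

Our second result, Theorem \ref{thm:coer}, concerns the coercivity condition. Let $\rho_t$ be the law of the pairwise distances at time $t$. For every bounded or Lipschitz kernel $\phi$, all $t\ge t_0>0$, and all $\psi$ supported in $[0,r_*]$,
\[
\frac1N\E|R_\psi[X(t)]|^2\ge\frac{c}{N-1}\|\psi\|_{L^2_{\rho_t}}^2,
\]
with $c$ independent of $N$, $t$ and $\mu_0$. On a finite-dimensional hypothesis space the factor $1/(N-1)$ can be removed, under the same mild condition on $\mu_0$ as above. No stationarity, exchangeability or weakness of the interaction is required.

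\subsection{Main difficulties and technical innovations}
For $\Delta>0$, the law of the data is a nonlinear function of $\phi$ with no closed form. The system is out of equilibrium, so its potential cannot be read off an invariant density. Its transition density still satisfies detailed balance, which determines the potential from a transition and its reversal. However, the reversal of a typical transition of $N$ particles can be exponentially unlikely in $N$.

We therefore apply detailed balance to two particles only. From any initial configuration with a close pair, some pair reaches a distance of order $\sqrt{\log N}$ from all other particles with polynomial probability. During the next sampling interval it evolves as a two-particle system, unless another particle intrudes.

The main difficulty is the effect of these intrusions. At fixed $\Delta$, the signal that separates two kernels is the difference of their \emph{potentials}. Girsanov's theorem bounds the effect of an intrusion by the difference of the \emph{kernels}, which is larger by a power of $M$ at the relevant resolution. We prove a pointwise perturbation bound for transition densities that involves no derivative of the difference of potentials and has polynomial dependence on the dimension (Lemma \ref{lem:pert}). We then split the intrusion event over dyadic time scales, so that each piece depends on finitely many positions and this bound applies to it.

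For coercivity, the obstacle is that the dynamics destroys conditional independence. We replace conditional centering by a translation of one particle's path, compensated by its Girsanov density. Two such translations interact only through a single pair force, so the resulting random variables are orthogonal up to $O(1/N)$.

\subsection{Summary of the method and main insights}
The estimator maximizes the exact likelihood over a finite set of kernels of resolution $1/n$. Up to powers of $N$, its squared error is bounded by
\[
\underbrace{n^{-2\beta}}_{\text{bias}}\ +\ \underbrace{n/M}_{\text{variance}}\ +\ \underbrace{n^3\Delta/M}_{\text{variance due to sampling}} .
\]
Thus discrete sampling costs variance, and the discretization bias can be avoided. Features wider than the diffusion length $\sqrt\Delta$ are seen through the force, as in regression. Narrower features are seen only through the potential, at the price of one derivative.

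The results have limitations. The estimator is not computationally efficient. The exponent $a$ given by our proof is very large, although $a=2$ suffices for continuous records under the mild condition above (Remark \ref{rmk:cts}). Noiseless dynamics and singular kernels are not covered.

\subsection{Related work}
\paragraph{Learning interaction kernels.} The static theory of \cite{WSL} was extended to ill-posed operators in \cite{ZWL} and to attention models in \cite{ZWLS}. For unlabeled snapshots, Wei and Lu \cite{WL} give an efficient parametric estimator. Their bound assumes coercivity and has a bias of order $\Delta$ or $\Delta^2$. See \cite{IK} for a weak-form method, and \cite{DH,ABPPZ} for nonparametric inference as $N\to\infty$.

\paragraph{The coercivity condition.} The condition was conjectured and tested numerically in \cite{LZTM,LMT21,LMT22}. It was proved for linear systems and certain stationary three-particle systems in \cite{LLMTZ}. Li and Lu \cite{LL} proved it for power-type potentials, at stationarity or for large $T$. These proofs rest on positive definite kernels and, unlike ours, allow hypothesis functions of unbounded support. Finite range is the setting of \cite{LMT22}. Remark \ref{rmk:sharp} compares the formulations.

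\paragraph{Discretely observed diffusions.} The loss of derivatives at low frequency goes back to \cite{GHR}, and optimality at both high and low frequency is shown for scalar volatility in \cite{Cho}. Multidimensional models are studied in \cite{Nic,HR,GW}. These works treat ergodic diffusions in a fixed dimension.

\paragraph{Tools.} Our path translation is the change of measure behind shift Harnack inequalities \cite{FYW}. Lemma \ref{lem:dens} is in the spirit of the density bounds of \cite{QZ}, and our estimate of time derivatives follows Davies \cite{Dav}. We also use the likelihood argument of Barron and Cover \cite{BC} and a Hellinger-process argument as in \cite{JS}.

\section*{Notation}
We write $\gamma_t$ for the density of $\mathcal N(0,tI)$ in any dimension, $B(o,r)$ for an open ball, $B_r=B(0,r)$, and $\|\cdot\|_2$ for the norm of $L^2(\R^d)$. The squared Hellinger distance is $H^2(P,Q)=\frac12\int(\sqrt{dP}-\sqrt{dQ})^2$. The laws of one labeled and one unlabeled recorded trajectory are $P_\phi$ and $Q_\phi$. Positive constants $c,C$ may change from line to line and \emph{never depend on $N$, $M$, $\Delta$ or $n$}.

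Section \ref{sec:set} fixes the setting and proves coercivity. Sections \ref{sec:upper} and \ref{sec:lower} prove the two sides of \eqref{main}. The analytic lemmas are proved in the Appendix.

\section{Settings and inverse problem in the large sample limit}\label{sec:set}
\subsection{Assumptions}
\begin{assumption}[Kernel]\label{ass:K}
The function $\phi$ is Borel, and $|K_\phi(z)-K_\phi(z')|\le A(1+|z-z'|)$ for all $z,z'$.
\end{assumption}
This covers every sum of a bounded and a Lipschitz kernel. The drift has linear growth, so \eqref{sde} has a weak solution that is unique in law \cite[Section 5.3]{KS} and Markov. The drift of a difference $Z=X_i-X_j$ satisfies
\begin{equation}\label{driftZ}
|R_\phi[X]_i-R_\phi[X]_j|\le A(1+2|Z|).
\end{equation}
Let $\rho_t$ be the average over $i\neq j$ of the laws of $|X_i(t)-X_j(t)|$.

\begin{assumption}[Initial distribution]
For a constant $\kappa>0$, we use one of two conditions:
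\begin{itemize}
\item[(A1)] $\P(\min_{i\ne j}|X_i(0)-X_j(0)|\le\kappa)\ge1/2$;
\item[(A2)] $\rho_0([0,\kappa])\ge1/2$ and $\int r^{1-d}\rho_0(dr)\le\kappa$.
\end{itemize}
\end{assumption}
Every $\mu_0$ satisfies (A1) for some $\kappa$. Condition (A2) implies (A1). It holds with $\kappa$ independent of $N$ if, for example, the $X_i(0)$ are i.i.d.\ with a fixed bounded density.

The following estimate, proved in Appendix \ref{app:dens}, is used throughout. Other noise covariances reduce to it by a linear change of variables.

\begin{lemma}[Density bounds]\label{lem:dens}
Let $W$ be an $(\mathcal F_s)$-Brownian motion in $\R^\ell$ and $Z_s=z+\int_0^s\alpha_udu+W_s$, where $\alpha$ is progressively measurable and $|\alpha_s|\le b_0+b_1|Z_s-z|$. There is an absolute constant $C_*$ such that, if $C_*\ell b_1\tau\le1$, then $Z_\tau-z$ has a conditional density $q$ given $\mathcal F_0$, and
\[
\Big|\log\frac{q(y)}{\gamma_\tau(y)}\Big|\le C_*\big(1+\ell b_0^2\tau+b_0|y|+b_1|y|^2\big)\quad\text{for a.e. }y .
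\]
\end{lemma}

\subsection{Exploration measure}
The exploration measure of the trajectories is $\rho=\frac1T\int_0^T\rho_t\,dt$. The next lemma is also proved in Appendix \ref{app:dens}.

\begin{lemma}\label{lem:rho}
Under Assumption \ref{ass:K}, the density of $\rho_t$ satisfies $\rho_t'(r)\le Ct^{-1/2}$ for $0<t\le T$ and a.e.\ $r\le r_*$, whatever $\mu_0$ is. If {\rm(A2)} holds, then also
\[
\rho_t'(r)\le Ct^{-1/2}r^{d-1},\qquad\text{and}\qquad\rho_t'(r)\ge cr^{d-1}\ \text{ for }t\in[T/2,T].
\]
In that case $\|\cdot\|_{L^2_\rho}$ and $\|\cdot\|_*$ are equivalent on $[0,r_*]$, with constants depending only on $A,d,r_*,T,\kappa$.
\end{lemma}

\subsection{The coercivity condition}
Put $\calI_t(\psi)=\frac1N\E|R_\psi[X(t)]|^2$ and $\calI=\frac1T\int_0^T\calI_t\,dt$. Then $\calI$ is the quadratic form of the normal operator of least squares in the large sample limit. The coercivity condition asks that $\calI(\psi)$ dominate $\|\psi\|^2_{L^2_\rho}$.

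\begin{theorem}[Coercivity]\label{thm:coer}
Let Assumption \ref{ass:K} hold. All functions $\psi$ below vanish outside $[0,r_*]$.
\begin{enumerate}
\item[(i)] For each $t_0>0$ there is $c=c(A,d,r_*,t_0)>0$ such that for all $N$, all $\mu_0$ and all $t\ge t_0$,
\[
\calI_t(\psi)\ge\frac c{N-1}\|\psi\|^2_{L^2_{\rho_t}},\qquad\psi\in L^2_{\rho_t}.
\]
This inequality never holds with $c>1$.
\item[(ii)] Under {\rm(A2)}, $\calI(\psi)\ge\frac c{N-1}\|\psi\|_{L^2_\rho}^2$ for all $\psi\in L^2_\rho$, with $c=c(A,d,r_*,T,\kappa)>0$.
\item[(iii)] Under {\rm(A2)}, let $\calH$ be a finite-dimensional space on which $\|\cdot\|_*$ is a norm. Then $\calI(\psi)\ge c_\calH\|\psi\|_{L^2_\rho}^2$ on $\calH$, where $c_\calH>0$ depends only on $\calH,A,d,r_*,T,\kappa$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Part (i).} Fix $\tau\le\min(t_0,1)$, small in terms of $A$ and $d$. Both sides of the inequality are linear in the law of $X(t-\tau)$, so we may assume that $t=\tau$ and that $X(0)=x$ is deterministic. Fix $i$, let $j,k$ range over the other indices, and write $X=X(\tau)$, $g=K_\psi$,
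\[
Z_j=X_i-X_j,\quad z_j=x_i-x_j,\quad g_j(X)=g(Z_j),\quad F=\sum\nolimits_jg_j,\quad e_j=\E|g_j(X)|^2 .
\]
It suffices to prove $\E|F(X)|^2\gtrsim\sum_je_j$ and to sum over $i$.

In this part, $C_0$ depends only on $A,d$, while $\lesssim$ hides constants that may also depend on $r_*,\tau$. Terms $r_*|z_j|/\tau$ in exponents are bounded by $|z_j|^2+r_*^2/\tau^2$. The noise of $Z_j$ has covariance $2I$, so \eqref{driftZ} and Lemma \ref{lem:dens} give
\begin{equation}\label{ej}
e_j\gtrsim\|g\|_2^2\exp\big(-(\tfrac1{4\tau}+C_0)|z_j|^2\big).
\end{equation}
In particular, $g\in L^2(\R^d)$.

\emph{Step 1: dual variables.} For $v\in\R^{Nd}$, let
\[
\alpha^v_s=\frac v\tau+R_\phi\Big[X(s)-\frac s\tau v\Big]-R_\phi[X(s)],\qquad
J_v=\exp\Big(\int_0^\tau\alpha^v\cdot dB-\frac12\int_0^\tau|\alpha^v|^2ds\Big).
\]
The process $\alpha^v$ is bounded. Under $J_v\P$, the process $B^v=B-\int\alpha^vds$ is a Brownian motion and $X(s)-sv/\tau$ solves \eqref{sde}. Uniqueness in law gives, for nonnegative or integrable $G$,
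\begin{equation}\label{shift}
\E[J_v\,G(X-v)]=\E\, G(X).
\end{equation}
Choose $w_j\in\R^d$ with $|w_j|\ge3r_*$ and $|w_j+z_j/3|\le3r_*$. Let $v^j$ have $j$-th block $w_j$ and all other blocks zero, and write $\alpha^j,J_j$ for the corresponding objects. The $j$-th block of $\alpha^j-v^j/\tau$ has norm at most $A(1+|w_j|)$. Each other block has norm at most $A(1+|w_j|)/(N-1)$. Define
\[
h_j=g_j(X)-J_j\,g_j(X-v^j).
\]
Translation by $v^j$ changes only the $j$-th term of $F$, and $g$ and $g(\cdot-w_j)$ have disjoint supports. Hence \eqref{shift} gives
\begin{equation}\label{dual}
\E[h_j\cdot F(X)]=\E\big[g_j(X)\cdot(F(X)-F(X+v^j))\big]=e_j .
\end{equation}

\emph{Step 2: diagonal terms.} The variable $J_j^2$ is the Girsanov density of $2\alpha^j$, multiplied by
\[
\exp\Big(\int_0^\tau|\alpha^j|^2ds\Big)\lesssim\exp\big((\tfrac1{9\tau}+C_0)|z_j|^2\big).
\]
Under that density, the process $\widehat Z_s=Z_j(s)+2sw_j/\tau$ has drift at most $C_0(1+|w_j|+|\widehat Z_s|)$. Moreover, $g_j(X-v^j)=g(\widehat Z_\tau-w_j)$ vanishes unless $\widehat Z_\tau-z_j$ is within $4r_*$ of $-\frac43z_j$. By Lemma \ref{lem:dens}, the density there is $\lesssim\exp(-(\frac4{9\tau}-C_0)|z_j|^2)$. Therefore
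\begin{equation}\label{diag}
\E|J_jg_j(X-v^j)|^2\lesssim\|g\|_2^2\exp\big(-(\tfrac1{3\tau}-C_0)|z_j|^2\big).
\end{equation}

\emph{Step 3: off-diagonal terms.} Let $j\ne k$, $v=v^j+v^k$, $G=g_j\cdot g_k$ and $\lambda=1+|w_j|+|w_k|$. Expanding the product and using \eqref{shift} three times, we get
\[
\E[h_j\cdot h_k]=\E[(J_jJ_k-J_v)\,G(X-v)].
\]
With $\delta=\alpha^j+\alpha^k-\alpha^v$, we have
\[
\log\frac{J_jJ_k}{J_v}=\int_0^\tau\delta\cdot dB^v-\frac12\int_0^\tau|\delta|^2ds+\int_0^\tau\alpha^j\cdot\alpha^k\,ds .
\]
All forces cancel in $\delta$ except the one between $j$ and $k$, so $|\delta|\le C_0\lambda/(N-1)$. The block bounds of Step 1 give $\int_0^\tau|\alpha^j\cdot\alpha^k|ds\le C_0\lambda^2/(N-1)$. Thus the logarithm equals $Y/(N-1)$, where $|Y-\int_0^\tau\eta\cdot dB^v|\le C_0\lambda^2$ and $\eta=(N-1)\delta$. By convexity, $|e^{Y/(N-1)}-1|\le(e^Y+e^{-Y})/(N-1)$. Hence
\[
|\E[h_j\cdot h_k]|\le\frac{e^{C_0\lambda^2}}{N-1}\sum_\pm\E^\pm|G(X-v)|,
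\]
where under $\P^\pm$ the process $X(s)-sv/\tau$ solves \eqref{sde} with the additional drift $\pm\eta$.

Apply Lemma \ref{lem:dens} to the pair of differences $(i,j)$, $(i,k)$ of this process. Its noise covariance has eigenvalues $1$ and $3$. Since $\|g\|_{L^1}\lesssim\|g\|_2$, we obtain
\begin{equation}\label{off}
|\E[h_j\cdot h_k]|\lesssim\frac{\|g\|_2^2}{N-1}\exp\big(-(\tfrac1{6\tau}-C_0)(|z_j|^2+|z_k|^2)\big).
\end{equation}

\emph{Step 4: conclusion.} Since $\frac13>\frac14$ and $\frac16>\frac18$, the bounds \eqref{ej}, \eqref{diag} and \eqref{off} give, for small $\tau$,
\[
\E|h_j|^2\lesssim e_j,\qquad|\E[h_j\cdot h_k]|\lesssim\frac{\sqrt{e_je_k}}{N-1}.
\]
Thus $\E|\sum_jh_j|^2\lesssim\sum_je_j$. By \eqref{dual} and Cauchy--Schwarz, $\E|F(X)|^2\gtrsim\sum_je_j$.

For the last assertion of (i), take $\psi=\mathbf 1_{[r_*-\epsilon,r_*]}$ and let $\epsilon\to0$. The diagonal terms of $\calI_t(\psi)$ sum to $\|\psi\|^2_{L^2_{\rho_t}}/(N-1)$, which has order $\epsilon$. The other terms are $O(\epsilon^2)$, because $(Z_j,Z_k)$ has a bounded density on $B_{r_*}^2$.

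\textbf{Part (ii)} follows from (i) on $[T/2,T]$ and Lemma \ref{lem:rho}.

\textbf{Part (iii).} By Lemma \ref{lem:rho}, $\rho_t([0,r_*])\ge2c_1>0$ for $t\in[T/2,T]$. We claim that for some integer $k$,
\begin{equation}\label{cpt}
\int_{B_k}|K_\psi*\nu|\ge\|\psi\|_*/k
\end{equation}
for all $\psi\in\calH$ and all probability measures $\nu$ with $\nu(\overline B_{r_*})\ge c_1$. Otherwise, take counterexamples $(\psi_k,\nu_k)$ with $\|\psi_k\|_*=1$. Along a subsequence, $\psi_k\to\psi\neq0$ and $\nu_k\to\nu$ vaguely, with $\nu(\overline B_{r_*})\ge c_1$ and $K_\psi*\nu=0$. Since $\widehat\nu$ is continuous and $\widehat\nu(0)>0$, the entire function $\widehat{K_\psi}$ vanishes near the origin. This forces $\psi=0$, a contradiction.

Let $\nu_i$ be the empirical measure of $X_j(t)-X_i(t)$, $j\ne i$. If the only nonzero block of $v$ is its $i$-th block $w$, then $R_\psi[X(t)+v]_i=K_\psi*\nu_i(w)$. For $|w|\le k$, the moment $\E J_v^2$ is bounded independently of $N$. So \eqref{shift} on $[t-\tau,t]$ and Cauchy--Schwarz give
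\[
\E|K_\psi*\nu_i(w)|\le C\big(\E|R_\psi[X(t)]_i|^2\big)^{1/2}.
\]
Integrate over $w\in B_k$ and average over $i$. Since $\frac1N\sum_i\P(\nu_i(\overline B_{r_*})\ge c_1)\ge c_1$, \eqref{cpt} yields $\|\psi\|_*^2\le C\calI_t(\psi)$. Integration over $[T/2,T]$ and Lemma \ref{lem:rho} finish the proof.
\end{proof}

\begin{remark}[Limits of coercivity]\label{rmk:sharp}
The constant in (i) must depend on $r_*$. Take three free particles on the line started at $-\ell,0,\ell$, and $\psi=\mathbf 1_{[0,3\ell/2]}-\mathbf 1_{(3\ell/2,3\ell]}$. Then $\calI_t(\psi)\to0$ and $\|\psi\|_{L^2_{\rho_t}}\to1$ as $\ell\to\infty$.

For exchangeable systems, \cite{LL} formulates coercivity for the cross term
\[
\mathcal J(\psi)=\frac1T\int_0^T\E[K_\psi(X_1-X_2)\cdot K_\psi(X_1-X_3)]\,dt .
\]
Since $(N-1)\calI(\psi)=\|\psi\|^2_{L^2_\rho}+(N-2)\mathcal J(\psi)$, part (iii) proves that version on $\calH$ for all $N>1+1/c_\calH$.

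Some restriction on $N$ is necessary there. Let $N=3$, $d=1$, and $K_\phi=\Phi'$, where $\Phi$ is smooth, even, constant near $0$, and equal to $-|z|$ for large $|z|$. The two differences have a stationary density proportional to $e^{\Phi(u)+\Phi(v)+\Phi(u-v)}$. The function $e^\Phi$ is constant near $0$ but not constant, so it is not positive definite. Its Fourier transform is therefore negative on a symmetric open set. Hence $\iint f(u)f(v)e^{\Phi(u-v)}du\,dv<0$ for some real, odd, compactly supported $f$. At stationarity, $K_\psi=fe^{-\Phi}$ gives $\mathcal J(\psi)<0$.
\end{remark}

\subsection{The function class and potentials}
\begin{definition}\label{def:class}
Let $\beta,L>0$ and $k=\lfloor\beta\rfloor+1$. The class $\calB^\beta(L)$ consists of the Borel functions $\phi$ that vanish outside $[0,r_*]$ and satisfy
\[
|\phi|\le L,\qquad\|\mathrm D_h^k\phi\|_{L^2(0,r_*-kh)}\le Lh^\beta\quad(0<h<r_*/k),
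\]
where $\mathrm D_h\phi=\phi(\cdot+h)-\phi$.
\end{definition}
This is a uniformly bounded ball of the Besov space $B^\beta_{2,\infty}(0,r_*)$. For suitable $L$ it contains any given H\"older ball of order $\beta$, and any uniformly bounded subset of a Sobolev ball of order $\beta$. For $\beta\le1/2$ it contains step functions. Its members satisfy Assumption \ref{ass:K} with $A=2L$.

For $\phi\in\calB^\beta(L)$, define the potentials
\[
\Phi(z)=-\int_{|z|}^\infty\phi(r)\,dr,\qquad U(x)=\frac1{N-1}\sum_{i<j}\Phi(x_i-x_j).
\]
Then $\nabla U=R_\phi$ a.e.\ and $|\nabla U|\le L\sqrt N$. Given a second kernel $\tilde\phi\in\calB^\beta(L)$, we write from now on
\[
\psi=\tilde\phi-\phi,\quad\Psi=\tilde\Phi-\Phi,\quad V=\tilde U-U,\quad\omega(h)=\sup_{|u|\le h}\|\Psi(\cdot+u)-\Psi\|_2 .
\]
The triangle inequality gives
\begin{equation}\label{subadd}
\omega(h)\le(1+h/h')\,\omega(h'),\qquad h,h'>0 .
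\end{equation}

\begin{lemma}[From potential to kernel]\label{lem:interp}
For every integer $n\ge1$, $\|\psi\|_*\le C\big(n\,\omega(r_*/n)+n^{-\beta}\big)$.
\end{lemma}
The proof is in Appendix \ref{app:interp}.

\section{Upper minimax rate}\label{sec:upper}
\subsection{A maximum likelihood estimator without labels}
We use the following entropy bound \cite[Section 3.3]{ET}. A bounded subset of $B^s_{2,\infty}(0,r_*)$ can be covered by $2^n$ balls of radius $Cn^{-s}$, in $L^2$ if $s>0$ and in $L^\infty$ if $s>1/2$. Apply it to the kernels with $s=\beta$ and to their primitives with $s=\beta+1$. Intersecting the two covers gives a set $\calN_n\subset\calB^\beta(L)$ with $|\calN_n|\le4^n$, such that each $\phi\in\calB^\beta(L)$ has some $\tilde\phi\in\calN_n$ with
\begin{equation}\label{net}
\|\psi\|_{L^2(0,r_*)}\le Cn^{-\beta},\qquad\|\Psi\|_\infty\le Cn^{-\beta-1}.
\end{equation}

\begin{definition}
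Let $\Delta>0$, and let $p^\varphi_t$ be the transition density of \eqref{sde} with kernel $\varphi$. The estimator $\widehat\phi_n$ is a maximizer over $\varphi\in\calN_n$ of
\[
\prod_{m=1}^M\ \prod_{l=0}^{T/\Delta-1}\ \sum_{\sigma}p_\Delta^\varphi\big(X^m(t_l),\sigma X^m(t_{l+1})\big),
\]
where $\sigma$ runs over the permutations of the particles.
\end{definition}
The dynamics commutes with permutations, so the unlabeled snapshots form a Markov chain. The product is its likelihood given the first snapshots. It involves neither the labels nor $\mu_0$.

\subsection{The rate}
Set $n_*=\min\{M^{1/(2\beta+1)},(M/\Delta)^{1/(2\beta+3)}\}$. Then $n_*\ge c$ and $n_*^{-2\beta}\le\varepsilon_{M,\Delta}^2\le2n_*^{-2\beta}$.

\begin{theorem}[Upper minimax rate]\label{thm:upper}
There is an absolute constant $a$ with the following property. Let $\beta>0$ and assume {\rm(A1)}. For all $M\ge1$, $N\ge2$ and $\Delta\in\{T/2,T/3,\dots\}$, the estimator with $n=\lceil n_*\rceil$ satisfies
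\[
\sup_{\phi\in\calB^\beta(L)}\E_\phi\|\widehat\phi_n-\phi\|_*^2\le CN^a\varepsilon_{M,\Delta}^2,\qquad C=C(d,\beta,L,r_*,T,\kappa).
\]
\end{theorem}
The same bound for $\Delta=0$ follows by subsampling at a sufficiently small interval. The proof rests on two propositions. The first is proved in Section \ref{sec:forward} and the second in Section \ref{sec:stab}.

\begin{proposition}[Information bound]\label{prop:KL}
For every $\mu_0$ and $\Delta\geq0$,
\[
\KL(Q_\phi,Q_{\tilde\phi})\le\KL(P_\phi,P_{\tilde\phi})\le C\min\big\{N\|\psi\|_{L^2(0,r_*)}^2,\ N^8\Delta^{-1}\|\Psi\|_\infty^2\big\},
\]
where the second term is omitted if $\Delta=0$.
\end{proposition}

\begin{proposition}[Stability]\label{prop:stab}
There is an absolute constant $a_0$ such that, under {\rm(A1)} and for $\Delta>0$,
\[
\Delta^{-1}\omega(\sqrt\Delta)^2\le CN^{a_0}H^2(Q_\phi,Q_{\tilde\phi}).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
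By \eqref{subadd}, $n\,\omega(r_*/n)\le(n+r_*/\sqrt\Delta)\,\omega(\sqrt\Delta)$. Lemma \ref{lem:interp} and Proposition \ref{prop:stab} therefore give
\begin{equation}\label{errH}
\|\widehat\phi_n-\phi\|_*^2\le CN^{a_0}(1+n^2\Delta)H^2(Q_\phi,Q_{\widehat\phi_n})+Cn^{-2\beta}.
\end{equation}
Let $\ell_\varphi$ be the log-likelihood ratio of $\varphi$ against $\phi$ for the $M$ unlabeled trajectories. For each $\varphi$,
\[
\E_\phi e^{\ell_\varphi/2}=(1-H^2(Q_\phi,Q_\varphi))^M\le e^{-MH^2(Q_\phi,Q_\varphi)}.
\]
Summing over $\calN_n$ gives $\E_\phi\exp(MH^2(Q_\phi,Q_{\widehat\phi_n})+\ell_{\widehat\phi_n}/2)\le4^n$. Take $\tilde\phi$ as in \eqref{net}, and note that $\ell_{\widehat\phi_n}\ge\ell_{\tilde\phi}$. Jensen's inequality and Proposition \ref{prop:KL} yield
\begin{equation}\label{mle}
\E_\phi H^2(Q_\phi,Q_{\widehat\phi_n})\le\frac{n\log4}M+\frac12\KL(Q_\phi,Q_{\tilde\phi})\le\frac{n\log4}M+\frac{CN^8n^{-2\beta}}{1+n^2\Delta}.
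\end{equation}
With \eqref{errH}, the risk is at most $CN^{a_0+8}(n^{-2\beta}+n/M+n^3\Delta/M)$. For $n=\lceil n_*\rceil$, each of the three terms is at most $Cn_*^{-2\beta}$.
\end{proof}

\subsection{Perturbation of the transition density}\label{sec:forward}
The next lemma is proved in Appendix \ref{app:pert}. Its right-hand side contains no derivative of $V$.

\begin{lemma}\label{lem:pert}
Let $U,\tilde U$ be any bounded $L\sqrt N$-Lipschitz functions on $\R^{Nd}$, and $V=\tilde U-U$. Let $p,\tilde p$ be the transition densities of the diffusions with unit noise and drifts $\nabla U,\nabla\tilde U$. For $0<t\le T/N^2$, there are $\vartheta\in[1,2]$ and a probability measure $\pi$ on $(0,t)$ such that, for every $x$ and a.e.\ $y$,
\[
\frac{(p_t-\tilde p_t)^2}{\tilde p_t}(x,y)\le CN^4\iint\gamma_{\vartheta s}(z-x)\,|V(z)-V(y)|^2\,\gamma_{\vartheta(t-s)}(y-z)\,dz\,\pi(ds).
\]
The constant $C$ depends only on $d,L,T$.
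\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:KL}]
Discarding data does not increase the divergence. For the whole path, Girsanov's theorem, Jensen's inequality and Lemma \ref{lem:rho} bound it by
\[
\frac12\E\int_0^T|R_\psi[X(t)]|^2dt\le\frac N2\int_0^T\|\psi\|_{L^2_{\rho_t}}^2dt\le CN\|\psi\|_{L^2(0,r_*)}^2 .
\]
For the second bound, refine the time grid to the step $\Delta/N^2$ and use the chain rule. We have $\KL\le\chi^2$ and $\|V\|_\infty\le N\|\Psi\|_\infty$. By Lemma \ref{lem:pert}, each of the $N^2T/\Delta$ transitions contributes at most $CN^6\|\Psi\|_\infty^2$.
\end{proof}

\subsection{Stability through an isolated pair}\label{sec:stab}
\begin{proof}[Proof of Proposition \ref{prop:stab}]
Put $r_1=r_*+2\sqrt T$, and define $\Lambda>0$ by
\begin{equation}\label{Lambda}
\Lambda^2=600\,T\log N+C_1,\qquad C_1\ge(\kappa+r_1+LT)^2 .
\end{equation}
We choose $C_1$ at the end. The constants $c,C$ in Steps 2--5 do not depend on it. Let $\mathsf h^2(x)$ be the squared Hellinger distance between the laws, under $\phi$ and $\tilde\phi$, of the unlabeled configuration at time $\Delta$ started from $x$.

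\emph{Step 1: reduction to one transition.} Let $\calR=(dQ_{\tilde\phi}/dQ_\phi)^{1/2}$, $S=\sum_{l<T/\Delta}\mathsf h^2(X(t_l))$ and $H=H(Q_\phi,Q_{\tilde\phi})$. Girsanov's theorem gives $\mathsf h^2\le L^2N\Delta$, so $S\le L^2NT$. Successive conditioning and $(1-u)e^u\le1$ give $\E[\calR e^S]\le1$. Hence $\E[\calR S]\le1-\E\calR=H^2$. Also $\P(\calR<1/2)\le4\E(1-\calR)^2=8H^2$. It follows that
\begin{equation}\label{accum}
\E S\le2\E[\calR S]+\|S\|_\infty\,\P(\calR<1/2)\le CNH^2 .
\end{equation}
At least $T/(3\Delta)$ of the times $t_l$ lie in $[T/2,T-\Delta]$. By (A1), it suffices to prove
\begin{equation}\label{goal}
\omega(\sqrt\Delta)^2\le CN^{a_0-1}\,\E\,\mathsf h^2(X(t)),\qquad t\in[T/2,T-\Delta],
\end{equation}
when $X(0)=x^0$ is deterministic and has two particles within distance $\kappa$.

\emph{Step 2: detailed balance for two particles.} If two particles interact only with each other, their difference solves
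\begin{equation}\label{two}
dZ=\tfrac2{N-1}K_\phi(Z)\,dt+\sqrt2\,dW .
\end{equation}
This diffusion is reversible for $w=e^{2\Phi/(N-1)}$ and commutes with $Z\mapsto-Z$. Let $\mathsf p(z,y)$ be the sum of its transition densities from $z$ to $y$ and to $-y$ in time $\Delta$. Then $w(z)\mathsf p(z,y)=w(y)\mathsf p(y,z)$ a.e., and likewise for $\tilde\phi$. With $\mathsf e=\tilde{\mathsf p}-\mathsf p$, we get
\[
\tilde w(z)\mathsf e(z,y)-\tilde w(y)\mathsf e(y,z)=w(z)\mathsf p(z,y)\big(e^{2\Psi(y)/(N-1)}-e^{2\Psi(z)/(N-1)}\big).
\]
The weights lie between $c$ and $C$. For $|y-z|\le2\sqrt\Delta$, Lemma \ref{lem:dens} gives $\mathsf p(z,y)\ge c\Delta^{-d/2}$, and so
\[
|\Psi(y)-\Psi(z)|\le CN\Delta^{d/2}\big(|\mathsf e(z,y)|+|\mathsf e(y,z)|\big).
\]
The left side vanishes for such $y,z$ unless both lie in $B_{r_1}$. For $|u|\le\sqrt\Delta$, compare $\Psi(z)$ and $\Psi(z+u)$ with $\Psi(y)$, and average over $y\in B(z,\sqrt\Delta)$. This yields
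\begin{equation}\label{step2}
\omega(\sqrt\Delta)^2\le C\Delta^{-d/2}\iint_{|y-z|\le2\sqrt\Delta}|\Psi(y)-\Psi(z)|^2dy\,dz\le CN^2\int_{B_{r_1}}\Delta^{d/2}\|\mathsf e(z,\cdot)\|_2^2\,dz .
\end{equation}

\emph{Step 3: an isolated pair in the full system.} Fix $i\ne j$ and $o\in\R^d$. Call a configuration $x$ \emph{isolated} if $x_i,x_j\in B(o,\Lambda)$ and $|x_k-o|\ge17\Lambda$ for all other $k$. The \emph{decoupled system} is \eqref{sde} without the forces between $\{i,j\}$ and the other particles. It is again a gradient system, and in it $X_i-X_j$ solves \eqref{two}.

Consider paths on $[0,\Delta]$. Call a level $q\ge0$ \emph{bad} if some particle has an increment larger than $2^{-q/4}\Lambda$ over one of the $2^q$ dyadic subintervals. Let $A_q$ be the event that $q$ is the first bad level, and $\calG$ the event that no level is bad. On $\calG$, each particle stays within $\Lambda\sum_q2^{-q/4}<7\Lambda$ of its starting point. If $x$ is isolated, the pair then stays in $B(o,8\Lambda)$ and the others stay outside $B(o,10\Lambda)$. So the Girsanov densities of the full and decoupled systems agree on $\calG$, and their path laws restricted to $\calG$ coincide.

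Let $\Pi_q^x$ be the law of the full system started at $x$ and sampled at $n_q=2^qN^2$ equal steps of $[0,\Delta]$. This sample determines $A_q$ and $X(\Delta)$. Define
\[
\mathsf b(x)=\sum_{q\ge0}\int_{A_q}\Big(\sqrt{d\Pi_q^x}-\sqrt{d\tilde\Pi_q^x}\Big)^2 .
\]
We mark the corresponding objects of the decoupled system by $\circ$. The events $A_q$ are disjoint, so Cauchy--Schwarz gives, for any function $G$ of $X(\Delta)$,
\begin{equation}\label{CS}
\big|\E_x[G;\calG^c]-\tilde\E_x[G;\calG^c]\big|^2\le2\,\mathsf b(x)\,(\E_xG^2+\tilde\E_xG^2).
\end{equation}
The same holds for the decoupled system. If $G$ is invariant under permutations, then similarly $|\E_xG-\tilde\E_xG|^2\le4\mathsf h^2(x)(\E_xG^2+\tilde\E_xG^2)$.

Let $x$ be isolated, $z=x_i-x_j$ and $f=\mathsf e(z,\cdot)$, an even function in $L^2(\R^d)$. With $X=X(\Delta)$, set
\[
F=\sum_{k<k'}f(X_k-X_{k'})\,\mathbf 1\{X_k,X_{k'}\in B(o,9\Lambda)\},\qquad F^\circ=f(X_i-X_j).
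\]
Then $F$ is invariant under permutations, and $F=F^\circ$ on $\calG$. Hence
\[
\frac12\int f(y)\,\mathsf p(z,y)\,dy=\E^\circ_xF^\circ=\E_xF-\E_x[F;\calG^c]+\E_x^\circ[F^\circ;\calG^c].
\]
Subtract this from the same identity for $\tilde\phi$. The left side becomes $\frac12\|f\|_2^2$. By Lemma \ref{lem:dens}, every difference $X_k-X_{k'}$ has density at most $C\Delta^{-d/2}$ under each of the four laws. So all second moments involved are at most $CN^4\Delta^{-d/2}\|f\|_2^2$. By \eqref{CS} and its two analogues,
\begin{equation}\label{step3}
\Delta^{d/2}\|\mathsf e(x_i-x_j,\cdot)\|_2^2\le CN^4\big(\mathsf h^2(x)+\mathsf b(x)+\mathsf b^\circ(x)\big)\qquad\text{for isolated }x.
\end{equation}

\emph{Step 4: the cost of isolating a pair.} Call a particle of $x^0$ \emph{paired} if another particle lies within distance $80\Lambda$. Paired particles exist because $\kappa\le\Lambda$. Let $i$ be a paired particle with the largest first coordinate, and let $j$ be a partner of $i$. Consider the open balls of radius $20\Lambda$ centered at $x_i^0+20\Lambda\mathbf e_1$ and $x_i^0+60\Lambda\mathbf e_1$, where $\mathbf e_1$ is the first basis vector. If both contained a particle, those two particles would be paired and to the right of $x_i^0$. So one ball is empty, and we let $o$ be its center. Both $x_i^0$ and $x_j^0$ are within $140\Lambda$ of $o$.

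Let $\P^*$ be the law under which each particle $k\in\{i,j\}$ has the additional constant drift $\lambda_k=(o-x_k^0)/t$ on $[0,t]$. Let $I$ be the event that $X(t)$ is isolated. The drift of each particle in \eqref{sde} is at most $L$, so $|B_i(t)|,|B_j(t)|\le142\Lambda$ on $I$. Therefore
\begin{equation}\label{cost}
\frac{d\P^*}{d\P}\le\exp\big(\lambda_i\cdot B_i(t)+\lambda_j\cdot B_j(t)\big)\le e^{10^5\Lambda^2/T}\qquad\text{on }I .
\end{equation}

Fix a set $\mathcal E$ of at most $5^d$ unit vectors such that $|u|\le2\max_{e\in\mathcal E}u\cdot e$ on $\R^d$. The event that $|B_k(t)|\le\Lambda$ for all $k\ne i,j$ has $\P^*$-probability at least $1-5^dNe^{-\Lambda^2/(8T)}$. This is at least $1/2$ for large $C_1$. On this event, $|X_k(t)-o|\ge18\Lambda$ for all $k\neq i,j$.

Now include the paths $(B_k)_{k\ne i,j}$ in $\mathcal F_0$, and apply Lemma \ref{lem:dens} under $\P^*$ to $(X_k(s)-s\lambda_k)_{k=i,j}$. It shows that $(X_i(t),X_j(t))$ has conditional density at least $c$ on $B(o,r_1)^2$. Consequently,
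\begin{equation}\label{step4}
\P^*\big(I,\ X_i(t)-X_j(t)\in dz\big)\ge c\,dz\qquad\text{on }B_{r_1}.
\end{equation}

\emph{Step 5: the effect of intrusions.} We claim that
\begin{equation}\label{step5}
\E^*\big[\mathsf b(X(t))+\mathsf b^\circ(X(t))\big]\le CN^{11}e^{-\Lambda^2/(64\Delta)}\|\Psi\|_2^2 .
\end{equation}
We treat $\mathsf b$. The proof for $\mathsf b^\circ$ is the same, with fewer terms in $V$.

Fix $q$, and write $p_l,\tilde p_l$ for the densities of the $l$-th transition in $\Pi_q^x,\tilde\Pi_q^x$. Telescoping the product and using Cauchy--Schwarz, we get
\[
\Big(\prod_l\sqrt{p_l}-\prod_l\sqrt{\tilde p_l}\Big)^2\le n_q\sum_{l=1}^{n_q}\ \prod_{l'<l}p_{l'}\cdot\frac{(p_l-\tilde p_l)^2}{\tilde p_l}\cdot\prod_{l'>l}\tilde p_{l'} .
\]
Apply Lemma \ref{lem:pert} to the middle factor. After integration over $A_q$ and over the $\P^*$-law of $x=X(t)$, the $l$-th summand is at most
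\[
CN^4\sup_{t\le s\le t+\Delta}\E[V(\xi(s))^2;A_q]\le CN^6\sup_{t\le s\le t+\Delta}\ \max_{k\ne k'}\E[\Psi(\xi_k(s)-\xi_{k'}(s))^2;A_q].
\]
Here $A_q$ refers to the interval $[t,t+\Delta]$, and $\xi$ is the following process. It follows $\P^*$ up to time $t$, and the dynamics of $\phi$ for the next $l-1$ steps. During step $l$ it is a free Brownian motion with variance parameter $\vartheta$. Afterwards it follows the dynamics of $\tilde\phi$.

Thus $d\xi=(\alpha_s+\lambda_s)ds+\varsigma_sdB$, where each block of $\alpha$ is bounded by $L$. The coefficients $\lambda$ and $\varsigma$ are deterministic, with $\varsigma^2\in[1,2]$ and $\lambda=0$ after time $t$. Subtract $\int\lambda\,ds$, change time, and apply Lemma \ref{lem:dens}. Since $s\ge T/2$, the density of $\xi_k(s)-\xi_{k'}(s)$ is at most $C$. This bound does not depend on $\lambda$, so it also holds after any Cameron--Martin shift of $B$.

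On $A_q$, there are a particle $k''$ and a dyadic interval $J$ of length $2^{-q}\Delta$ with $|\int_J\varsigma\,dB_{k''}|\ge2^{-q/4}\Lambda/2$, because $L\Delta\le\Lambda/2$. So one of the at most $5^d2^qN$ standard Gaussian variables
\[
\zeta=e\cdot\int_J\varsigma\,dB_{k''}\Big/\Big(\int_J\varsigma^2ds\Big)^{1/2},\qquad e\in\mathcal E,
\]
is at least $u_q=(2^{q/2}\Lambda^2/(32\Delta))^{1/2}$. Now $\mathbf 1\{\zeta\ge u_q\}\le e^{-u_q^2/2}\,e^{u_q\zeta-u_q^2/2}$, and the last factor is a Cameron--Martin density. Hence
\[
\E[\Psi(\xi_k(s)-\xi_{k'}(s))^2;A_q]\le C2^qNe^{-u_q^2/2}\|\Psi\|_2^2 .
\]
Altogether, $\E^*\mathsf b(X(t))\le CN^{11}\|\Psi\|_2^2\sum_q8^q\exp(-2^{q/2}\Lambda^2/(64\Delta))$. Since $\Lambda^2\ge\Delta$, this proves \eqref{step5}.

\emph{Step 6: conclusion.} Integrate \eqref{step3} over $I$ under $\P^*$. By \eqref{step2}, \eqref{step4}, \eqref{cost} and \eqref{step5},
\[
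\omega(\sqrt\Delta)^2\le CN^6e^{10^5\Lambda^2/T}\,\E\,\mathsf h^2(X(t))+CN^{17}e^{-\Lambda^2/(64\Delta)}\|\Psi\|_2^2 .
\]
Since $\Psi$ vanishes outside $B_{r_*}$, \eqref{subadd} gives $\|\Psi\|_2^2\le\omega(2r_*)^2\le C\Delta^{-1}\omega(\sqrt\Delta)^2$. By \eqref{Lambda} and $\Delta\le T/2$,
\[
N^{17}\Delta^{-1}e^{-\Lambda^2/(64\Delta)}\le\Delta^{-1}e^{-C_1/(64\Delta)}\le64/C_1 .
\]
For large $C_1$, the last term is therefore absorbed into the left side. Finally, $e^{10^5\Lambda^2/T}$ is a constant times an absolute power of $N$. This proves \eqref{goal}.
\end{proof}

\begin{remark}[Continuous records]\label{rmk:cts}
For a labeled continuous record under (A2), coercivity replaces Steps 2--6. Take $\calR=(dP_{\tilde\phi}/dP_\phi)^{1/2}$ and $S=\frac18\int_0^T|R_\psi[X(t)]|^2dt$. Then $\E[\calR e^S]=1$, so \eqref{accum} holds. Theorem \ref{thm:coer}(ii) gives $\|\psi\|_*^2\le C\,\E S\le CNH^2(P_\phi,P_{\tilde\phi})$. By the argument for \eqref{mle} and the first bound in Proposition \ref{prop:KL}, the likelihood maximizer over $\calN_n$ has risk at most $CN^2M^{-2\beta/(2\beta+1)}$.
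\end{remark}

\section{Lower minimax rate}\label{sec:lower}
\begin{theorem}[Lower minimax rate]\label{thm:lower}
Let $\beta>0$. For every $\mu_0$ and all $M\ge1$, $N\ge2$ and $\Delta\in\{0,T/2,T/3,\dots\}$,
\[
\inf_{\widehat\phi}\sup_{\phi\in\calB^\beta(L)}\E_\phi\|\widehat\phi-\phi\|_*^2\ge cN^{-8}\varepsilon_{M,\Delta}^2,\qquad c=c(d,\beta,L,r_*,T).
\]
The infimum is over all estimators that use the labeled data and $\mu_0$.
\end{theorem}

\begin{proof}
We use the Fano--Tsybakov method with bumps of mean zero, whose potentials are small. Let $n=\max(8,\lceil n_*\rceil)$, fix a nonzero $\chi\in C_c^\infty(0,1)$, and set
\[
\phi_\sigma(r)=\epsilon\, n^{-\beta}\sum_{k=0}^{n-1}\sigma_k\,\chi'\Big(\frac{2nr}{r_*}-n-k\Big),\qquad\sigma\in\{0,1\}^n .
\]
The bumps have disjoint supports in $(r_*/2,r_*)$, and $\|\phi_\sigma^{(j)}\|_\infty\le C_j\epsilon n^{j-\beta}$ for all $j\geq0$. Hence $\phi_\sigma\in\calB^\beta(L)$ for $\epsilon\le c$. Also $\|\Phi_\sigma\|_\infty\le C\epsilon n^{-\beta-1}$. Proposition \ref{prop:KL} and $n\ge n_*$ give
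\[
\KL(P_{\phi_\sigma}^{\otimes M},P_0^{\otimes M})\le CN^8\epsilon^2M\min\{n^{-2\beta},\Delta^{-1}n^{-2\beta-2}\}\le CN^8\epsilon^2n .
\]
The Varshamov--Gilbert bound \cite[Lemma 2.9]{Tsy} gives $K\ge2^{n/8}$ nonzero vectors $\sigma$ that differ from each other and from $0$ in at least $n/8$ places. The corresponding kernels and the zero kernel are $2s$-separated in $\|\cdot\|_*$, with $s=c\,\epsilon n^{-\beta}$.

Take $\epsilon^2=cN^{-8}$, so that all these divergences are at most $\frac1{10}\log K$. By \cite[Theorem 2.5]{Tsy}, every estimator then has error at least $s$ with probability at least $c$ under one of the hypotheses. Since $s^2\ge cN^{-8}\varepsilon_{M,\Delta}^2$, the theorem follows.
\end{proof}

\begin{remark}[H\"older and Sobolev classes]
By interpolation, the H\"older and Sobolev norms of order $\beta$ of $\phi_\sigma$ are at most $C\epsilon$. So \eqref{main} also holds for H\"older balls, and for Sobolev balls intersected with $\{|\phi|\le L\}$, for every real $\beta>0$.
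\end{remark}

\appendix
\section{Density estimates}\label{app:dens}
\begin{proof}[Proof of Lemma \ref{lem:dens}]
By Gronwall's inequality, $|\alpha_s|$ is bounded by a multiple of $1+\sup_{u\le s}|W_u|$. Novikov's criterion on short intervals gives an equivalent measure $\mathbb Q$ under which $Z-z$ is a Brownian motion. Put $Y=Z_\tau-z$, and write $\E'$ for the $\mathbb Q$-expectation given $\mathcal F_0$ and $Y$. Then
\[
\frac{q(Y)}{\gamma_\tau(Y)}=\E'\exp\Big(\int_0^\tau\alpha\cdot dZ-\frac12\int_0^\tau|\alpha|^2ds\Big).
\]
Under $\mathbb Q$ we have $Z_s-z=\frac s\tau Y+\sqrt\tau\,\mathrm b(s/\tau)$, where $\mathrm b$ is a standard bridge independent of $\mathcal F_0$ and $Y$. In the filtration enlarged by $Y$,
\[
dZ_s=d\widehat W_s+\Big(\frac Y\tau-\frac{\sqrt\tau\,\mathrm b(s/\tau)}{\tau-s}\Big)ds
\]
for a Brownian motion $\widehat W$. Let $\xi=4\sup_{u<1}(1-u)^{-1/4}|\mathrm b(u)|$. Fernique's theorem for one coordinate and Jensen's inequality give $\E'e^{c_0\xi^2/\ell}\le2$ for an absolute $c_0>0$.

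The variable $\Upsilon=|Y|+\sqrt\tau\xi$ bounds both $\sup_s|Z_s-z|$ and the time integral of the norm of the bridge drift. So the exponent equals $\mathcal M+\mathcal A$, where $\mathcal M=\int_0^\tau\alpha\cdot d\widehat W$ and
\[
|\mathcal A|+\langle\mathcal M\rangle\le\Theta:=(b_0+b_1\Upsilon)\Upsilon+\tfrac32\tau(b_0+b_1\Upsilon)^2 .
\]
If $\ell b_1\tau$ is below an absolute constant, then
\[
\Theta\le C(\ell b_0^2\tau+b_0|Y|+b_1|Y|^2)+c_0\xi^2/(2\ell)
\]
with $C$ absolute. We have $\E'\mathcal M=0$ and $\E'e^{2\mathcal M-2\langle\mathcal M\rangle}\le1$. Jensen's inequality and Cauchy--Schwarz now give
\[
e^{-\E'\Theta}\le\E'e^{\mathcal M+\mathcal A}\le(\E'e^{2\Theta})^{1/2},
\]
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rho}]
Let $Z=X_i-X_j$ start from $z$. For $|y|\le r_*$ we have $|z|\le r_*+|y-z|$. By \eqref{driftZ} and Lemma \ref{lem:dens}, there is $\tau_0=\tau_0(A,d)$ such that the density of $Z(t)$ at $y$ is at most $C\gamma_{4t}(y-z)$ for $t\le\tau_0$.

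The integral of $\gamma_{4t}$ over any sphere is at most $Ct^{-1/2}$. Also, the average of $\gamma_{4t}(y-z)$ over $|y|=r$ is symmetric in $r$ and $|z|$. Hence
\[
\int_{|y|=r}\gamma_{4t}(y-z)\,dS(y)\le Ct^{-1/2}\min\{1,(r/|z|)^{d-1}\}.
\]
Averaging over the initial law and the pairs proves both upper bounds for $t\le\tau_0$. For larger $t$, the Markov property shows that the density of $Z(t)$ is at most $C$ on $B_{r_*}$.

For the lower bound, split $[0,t]$ into $\lceil T/\tau_0\rceil$ equal steps. If a step starts from $|Z|\le\max(\kappa,r_*)$, then Lemma \ref{lem:dens} bounds the density at its end below by $c$ on $B_{r_*}$. Iterate and use $\rho_0([0,\kappa])\ge1/2$.
\end{proof}

\section{Proof of the perturbation bound}\label{app:pert}
\begin{proof}[Proof of Lemma \ref{lem:pert}]
We may assume that $U$ and $\tilde U$ are smooth with bounded derivatives. Indeed, mollifications converge uniformly, and their gradients converge boundedly a.e. By Girsanov's theorem and Pinsker's inequality, the densities $p_t(x,\cdot)$ then converge in $L^1$. For smooth potentials, the classical Gaussian bounds justify the differentiations and integrations by parts below.

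Let $D=Nd$, $\epsilon=1/(100D)$ and $\theta=1+\epsilon$. Completing the square shows that
\begin{equation}\label{G}
e^{b|x|}\gamma_s(x)\le2e^{51Db^2s}\gamma_{\theta s}(x).
\end{equation}
The prefactor is at most $C$ if $b=(Ds)^{-1/2}$, and also if $b\le C\sqrt N$ and $s\le2T/N^2$.

\emph{Step 1: bounds on the transition density.} Lemma \ref{lem:dens} gives $|\log(p_t(x,y)/\gamma_t(y-x))|\le C(1+\sqrt N|y-x|)$ for $t\le2T/N^2$. We claim that for $t\le T/N^2$,
\begin{equation}\label{hk}
c\gamma_{t/\theta}\le p_t\le C\gamma_{\theta t},\qquad|\nabla_xp_t|\le C\sqrt{D/t}\,\gamma_{\theta t},\qquad|\partial_tp_t|\le CD^2t^{-1}\gamma_{\theta^5t},
\end{equation}
where the Gaussians are evaluated at $y-x$. The first bound follows from \eqref{G}.

For the second, differentiate and iterate Duhamel's formula
\[
p_t(x,y)=\gamma_t(y-x)+\int_0^t\!\!\int\gamma_{t-s}(z-x)\,\nabla U(z)\cdot\nabla_zp_s(z,y)\,dz\,ds .
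\]
By \eqref{G}, $|\nabla\gamma_s|\le C\sqrt{D/s}\,\gamma_{\theta s}$. So the $k$-th term of the series is at most $C\sqrt{D/t}\,(CDNt)^{k/2}\gamma_{\theta t}/\Gamma(\frac{k+1}2)$. Since $DNt\le C$, summation gives the bound.

For the third, note that $q_t(x,y)=e^{U(x)-U(y)}p_t(x,y)\le C\gamma_{\theta t}$ is the kernel of a self-adjoint contraction semigroup on $L^2(\R^D)$. By the spectral theorem, it extends holomorphically to $\operatorname{Re}\zeta>0$, with
\[
|q_\zeta(x,y)|^2\le q_{\operatorname{Re}\zeta}(x,x)\,q_{\operatorname{Re}\zeta}(y,y).
\]
Thus $(2\pi t)^{D/2}|q_\zeta(x,y)|$ is at most $C$ on the disc $|\zeta-t|\le\epsilon t$. On the real diameter it is at most $C\exp(-|y-x|^2/(2\theta^2t))$. In either half-disc, seen from a point with $|\zeta-t|\le\epsilon^2t$, the diameter has harmonic measure at least $1-\frac4\pi\arctan\epsilon\ge\theta^{-2}$. The two-constants theorem gives $|q_\zeta|\le C\gamma_{\theta^4t}$ at such points. Cauchy's estimate and \eqref{G} complete the proof of \eqref{hk}.

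\emph{Step 2: an identity without $\nabla V$.} Fix $x,y,t$. Adding constants, assume that $U(y)=\tilde U(y)=0$. Put $w=e^{2U}$, $\tilde w=e^{2\tilde U}$ and $\delta=w-\tilde w$. Using reversibility, define
\[
f_s(z)=\frac{p_s(x,z)}{w(z)}=\frac{p_s(z,x)}{w(x)},\qquad g_s(z)=\tilde p_{t-s}(z,y)=\frac{\tilde p_{t-s}(y,z)}{\tilde w(z)} .
\]
These functions solve $w\,\partial_sf=\frac12\operatorname{div}(w\nabla f)$ and $\tilde w\,\partial_sg=-\frac12\operatorname{div}(\tilde w\nabla g)$. Hence
\begin{align*}
\frac d{ds}\int wfg&=-\frac12\int\delta\,\nabla f\cdot\nabla g+\int\delta f\,\partial_sg,\\
\frac d{ds}\int\tilde wfg&=-\frac12\int\delta\,\nabla f\cdot\nabla g-\int\delta g\,\partial_sf .
\end{align*}
Moreover, $\int wfg\to\tilde p_t(x,y)$ as $s\to0$, and $\int\tilde wfg\to p_t(x,y)$ as $s\to t$. Integrate the first identity over $(0,t/2)$ and the second over $(t/2,t)$. This gives
\begin{align*}
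(p_t-\tilde p_t)(x,y)={}&-\frac12\int_0^t\!\!\int\delta\,\nabla f\cdot\nabla g+\int_0^{t/2}\!\!\int\delta f\,\partial_sg\\
&-\int_{t/2}^t\!\int\delta g\,\partial_sf-\int\delta f_{t/2}\,g_{t/2}.
\end{align*}

\emph{Step 3: conclusion.} The normalization at $y$ and the Lipschitz bounds give
\[
|\delta(z)|/w(x)\le2|V(z)-V(y)|\exp\big(4L\sqrt N(|z-x|+|y-z|)\big).
\]
Each time derivative above acts on a density with elapsed time at least $t/2$. Let $\pi$ be the average of the arcsine law on $(0,t)$ and the point mass at $t/2$. By \eqref{hk} and \eqref{G},
\[
|p_t-\tilde p_t|(x,y)\le CN^2\iint\gamma_{\theta^6s}(z-x)\,|V(z)-V(y)|\,\gamma_{\theta^6(t-s)}(y-z)\,dz\,\pi(ds).
\]
Square this bound using Cauchy--Schwarz, and divide by $\tilde p_t\ge c\gamma_{t/\theta}$. The additional factor is a constant times
\[
\frac{\gamma_{\theta^6t}(y-x)}{\gamma_{t/\theta}(y-x)}\le\exp\Big((\theta-\theta^{-6})\Big(\frac{|z-x|^2}{2s}+\frac{|y-z|^2}{2(t-s)}\Big)\Big).
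\]
Since $2\theta^{-6}-\theta\ge1-13\epsilon\ge\theta^{-14}$, the lemma holds with $\vartheta=\theta^{14}$.
\end{proof}

\section{Proof of the interpolation inequality}\label{app:interp}
\begin{proof}[Proof of Lemma \ref{lem:interp}]
Partition $[0,r_*]$ into $n$ cells of length $h=r_*/n$. By Whitney's theorem \cite{DL}, there is a piecewise polynomial $P$ of degree at most $\lfloor\beta\rfloor$ with $\|\psi-P\|_{L^2(0,r_*)}\le Cn^{-\beta}$. On each cell, let $\chi$ be a rescaled copy of a fixed smooth nonnegative bump supported in the middle third. Put $G=K_{\chi P}$.

On the $k$-th cell we have $r\le kh$, and on its middle third we have $r\ge kh/3$. Equivalence of norms on polynomials therefore gives
\[
\|P\|_*^2\le C\int\chi P^2r^{d-1}dr,\qquad\|G\|_2+h\|\nabla G\|_2\le C\|P\|_* .
\]
Let $\Psi_h$ be a mollification of $\Psi$ at scale $h$. Then $\|\Psi-\Psi_h\|_2+h\|\nabla\Psi_h\|_2\le C\omega(h)$, and so
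\[
\Big|\int\nabla\Psi\cdot G\,dz\Big|\le\|\nabla\Psi_h\|_2\|G\|_2+\|\Psi-\Psi_h\|_2\|\operatorname{div}G\|_2\le Ch^{-1}\omega(h)\|P\|_* .
\]
The integral on the left is a constant multiple of $\int\psi\chi Pr^{d-1}dr$. Replacing $\psi$ by $P$ in it costs at most $Cn^{-\beta}\|P\|_*$. Hence $\|P\|_*\le C(n\,\omega(h)+n^{-\beta})$, and the same bound follows for $\psi$.
\end{proof}

\end{document}
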